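# A short proof of the Jardim–Muniz theorems on rank-two reflexive sheaves with $c_2=4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jardim and Muniz studied the moduli schemes $R(c_1,4,c_3)$ of stable rank-two reflexive sheaves on $\mathbb P^3$ for $2\le c_3\le 12$. We give a short proof of their two main theorems, using monads. It needs no classification of space curves, no liaison and no computer calculation. It also shows that $R(0,4,8)$ and $R(-1,4,8)$ are reduced, and that the two irreducible components of $R(0,4,12)$ meet.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $R=R(e,4,c_3)$ be the moduli scheme of stable rank-two reflexive sheaves on $\mathbb P^3$ with Chern classes $e\in\{0,-1\}$, $4$ and $c_3$. Riemann–Roch forces $c_3$ to be even. The expected dimension is $d=29+2e$.

**Theorem.**

1. For $c_3=2,4,6$, the scheme $R(e,4,c_3)$ has a generically smooth irreducible component of dimension $d$.
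2. $R(0,4,10)$ and $R(-1,4,12)$ are smooth, irreducible and unirational, of dimension $d$.
3. $R(0,4,8)$, $R(-1,4,8)$ and $R(-1,4,10)$ are integral, generically smooth, unirational local complete intersections of dimension $d$. The scheme $R(-1,4,8)$ is singular along a subvariety of codimension one. The singular locus of $R(-1,4,10)$ has codimension at least two.
4. In $R(0,4,12)$, put $R_i=\{F: h^1(F(1))=i\}$. There are exactly two irreducible components, $\overline{R_0}$ and $R_1$, both of dimension $29$. The open subscheme $R_0$ is smooth and unirational, and so is its closure. The component $R_1$ is generically non-reduced, and $(R_1)_{\rm red}$ is smooth and rational.

**Previous work.** This statement contains Theorems 1 and 2 of Jardim and Muniz [JM], whose proof is the only one we know. Earlier, Chang [C, Theorem 10] had described $(R_1)_{\rm red}$, and Miró-Roig [M] had studied a series of moduli spaces that includes $R(-1,4,12)$.

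The proof in [JM] treats the cohomological strata one at a time through the Serre correspondence. It uses the Nollet–Schlesinger classification of quartic curves, a case analysis of quintics and sextics, liaison, explicit resolutions of extremal curves, and Chang's theorem. Part 1 rests there on Macaulay2 computations.

**What is new.** For $c_3=8,10,12$ and both values of $e$, we use the same decomposition $R=U\sqcup J\sqcup D$:

$$
\begin{aligned}
U&=\{F: H^1(F(-1))=0,\ H^1(F(2))=0\},\\
J&=\{F: H^1(F(-1))=0,\ H^1(F(2))\ne0\},\\
D&=\{F: H^1(F(-1))\neq0\}.
\end{aligned}
$$

Beilinson's theorem shows at once that the open set $U$ is smooth and unirational. One count in an exterior algebra gives $J\subset\overline U$. One extension by $\mathcal O(1)$ gives explicit monads for the closed set $D$. No result of [JM], [C] or [M] is used. The reducedness of $R(0,4,8)$, left open in [JM], and that of $R(-1,4,8)$ follow with no extra work.

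**A correction.** Section 9 of [JM] proves that the open set $R_0$ is smooth, and it calls $R_0$ and $R_1$ connected components. In fact $R_0$ is not closed, so the irreducible component is $\overline{R_0}$. We prove this in §7, together with the smoothness of $\overline{R_0}$. The rest of the theorem is proved in §§2–6, independently of §7.

## 2. Tools

Write $\mathbb P^3=\mathbb P(V)$ and $S=\operatorname{Sym}V^*$. A *curve* is a locally Cohen–Macaulay subscheme of pure dimension one. Except in §3, we assume $c_3\in\{8,10,12\}$.

### 2.1. Deformations

For $F\in R$ one has $\operatorname{ext}^1(F,F)-\operatorname{ext}^2(F,F)=d$ [H, Proposition 3.4]. The completed local ring of $R$ at $F$ has embedding dimension $\operatorname{ext}^1(F,F)$ and is defined by at most $\operatorname{ext}^2(F,F)$ equations [HL, §2.A and §4.5]. Hence:

- Every component of $R$ has dimension at least $d$.
- If $\operatorname{Ext}^2(F,F)=0$, then $R$ is smooth of dimension $d$ at $F$.
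- If $\dim R=d$, then $R$ is a local complete intersection, singular exactly where $\operatorname{Ext}^2(F,F)\ne0$. Being Cohen–Macaulay, it is then reduced if it is generically reduced.

### 2.2. Cohomology

Stability is equivalent to $H^0(F)=0$, and it implies $H^3(F(j))=0$ for $j\ge-3$. Riemann–Roch gives

$$
\begin{aligned}
\chi(F(-1))&=\tfrac{c_3}2-4-2e,& \chi(F)&=\tfrac{c_3}2-6-e,\\
\chi(F(1))&=\tfrac{c_3}2-4+e,& \chi(F(2))&=\tfrac{c_3}2+4+4e.
\end{aligned}
$$

The *spectrum* of $F$ [H, §7] consists of four integers $k_i$ with sum $2e-c_3/2$, such that

$$
h^1(F(-1))=\sum h^0(\mathcal O_{\mathbb P^1}(k_i)),\qquad
h^2(F(j))=\sum h^1(\mathcal O_{\mathbb P^1}(k_i+j+1))\quad(j\ge-1).
$$

If $k<0$ occurs in the spectrum, so do all of $k,\dots,-1$. If $k\ge0$ occurs, so do all of $0,\dots,k$. This leaves the following candidates.

| $(e,c_3)$ | $F\notin D$ | $F\in D$ |
|---|---|---|
| $(0,8)$ | $(-1,-1,-1,-1)$ | $(-2,-1,-1,0)$ |
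| $(0,10)$ | $(-2,-1,-1,-1)$ | $(-2,-2,-1,0)$ |
| $(0,12)$, $(-1,8)$ | $(-2,-2,-1,-1)$ | $(-3,-2,-1,0)$ |
| $(-1,10)$ | $(-2,-2,-2,-1)$, $(-3,-2,-1,-1)$ | none |
| $(-1,12)$ | $(-3,-2,-2,-1)$ | none |

Thus $H^2(F(j))=0$ for $j\ge1$, and $h^2(F)$ is the number of entries equal to $-3$. In every case $h^1(F)=h^2(F)-\chi(F)\le2$.

### 2.3. The Serre correspondence

Let $E$ be reflexive of rank two with $c_1(E)=m$. A section vanishing in codimension two gives an exact sequence

$$
0\to\mathcal O\to E\to I_Y(m)\to0, \tag{1}
$$

where $Y$ is a curve of degree $c_2(E)$ and $c_3(E)=2p_a(Y)-2+(4-m)\deg Y$. Conversely, a smooth curve $Y$ and a section of $\omega_Y(4-m)$ with finitely many zeros give such an $E$ [H, Theorem 4.1].

### 2.4. Beilinson's theorem

Put $\Omega_p=\Omega^p(p)$ for $0\le p\le3$. Then $\operatorname{Hom}(\Omega_p,\Omega_q)=\Lambda^{p-q}V$, composition is the wedge product, and all higher Ext groups vanish. The map $\Omega_p\to\mathcal O$ given by $\omega\in\Lambda^pV$ vanishes at the point $[u]$ exactly when $u\wedge\omega=0$.

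The sheaf $F(2)$ is the only cohomology, in degree zero, of a complex with terms

$$
\mathcal B^i=\bigoplus_p H^{i+p}(F(2-p))\otimes\Omega_p. \tag{2}
$$

This complex is *minimal*: all components $\Omega_p\to\Omega_p$ of its differential vanish. See [B] and [EFS, §§5–6].

### 2.5. Two elementary lemmas

The first lemma is the standard residual argument for a curve on two quadrics.

**Lemma 1.** *Let $Y$ be a non-planar curve of degree $\delta\ge4$ with $h^0(I_Y(2))\ge2$. Then $h^0(I_Y(2))=2$ and $H^2(I_Y(\delta-4))\ne0$. If $\delta=4$, then $p_a(Y)\le1$, and in case of equality there is a resolution*

$$
0\to\mathcal O(-4)\oplus\mathcal O(-3)\to\mathcal O(-2)^2\oplus\mathcal O(-3)\to I_Y\to0 .
$$

*Proof.* Take two independent quadrics containing $Y$. If they are coprime, then $Y$ is their complete intersection and all the claims are clear.

Otherwise they are $hx$ and $hy$ for linear forms $h,x,y$. Let $H=\{h=0\}$ and $L=\{x=y=0\}$. The ideal $(I_Y:h)$ contains $I_L$. It defines a non-empty curve, because $Y$ is pure and $Y\not\subset H$. So it equals $I_L$, and we obtain

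$$
0\to I_L(-1)\xrightarrow{h}I_Y\to I_{Z/H}(1-\delta)\to0
$$

with $Z$ finite. Taking cohomology gives the first two claims. For $\delta=4$ we get $p_a(Y)=\chi(I_Y)=1-\operatorname{length}Z$. If $Z=\emptyset$, combine the Koszul resolutions of the two outer terms. ∎

A *monad* is a complex of vector bundles $A\xrightarrow{\alpha}B\xrightarrow{\beta}C$ with $\beta$ surjective and $\alpha$ injective as a map of sheaves. In a family of complexes, the monads whose cohomology is stable and reflexive form an open set, and this open set maps to the moduli scheme.

**Lemma 2.** *Let $\Sigma\subset\operatorname{Hom}(B,C)$ be open and non-empty, and put*

$$
X=\{(\alpha,\beta)\in\operatorname{Hom}(A,B)\times\Sigma:\ \beta\alpha=0\}.
$$

*Let $\varepsilon(\beta)$ be the dimension of the cokernel of $\beta_*:\operatorname{Hom}(A,B)\to\operatorname{Hom}(A,C)$. Suppose that $\varepsilon=0$ outside a closed subset $Z\subset\Sigma$, and that $\varepsilon<\operatorname{codim}Z$ on $Z$. Then $X$ is irreducible of dimension*

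$$
\nu=\hom(A,B)+\hom(B,C)-\hom(A,C).
$$

*Proof.* $X$ is defined by $\hom(A,C)$ equations, so each component has dimension at least $\nu$. The part over $Z$ has dimension less than $\nu$. The rest is a vector bundle over $\Sigma\setminus Z$, of total dimension $\nu$. ∎

## 3. Unobstructed sheaves

Deducing unobstructedness of a sheaf from that of a curve is a known method; see [GM] and [K]. The case we need has a direct proof.

**Lemma 3.** *In (1), suppose that $Y$ is smooth, $H^1(\mathcal O_Y(1))=0$ and $1\le m\le3$. Then $\operatorname{Ext}^2(E,E)=0$.*

*Proof.* The normal bundle $\mathcal N_Y$ is a quotient of $\mathcal O_Y(1)^4$, so $H^1(\mathcal N_Y)=0$. The sheaves $\mathcal Ext^i(I_Y,I_Y)$ are $\mathcal O$, $\mathcal N_Y$, $0$ for $i=0,1,2$. Hence $\operatorname{Ext}^2(I_Y,I_Y)=0$.

Also $H^2(I_Y(m))=H^1(\mathcal O_Y(m))=0$, so (1) gives $\operatorname{Ext}^2(E,I_Y(m))=0$. By Serre duality,

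$$
\operatorname{Ext}^2(E,\mathcal O)^*=H^1(E(-4))=H^1(I_Y(m-4))=0.
$$

Now apply $\operatorname{Hom}(E,-)$ to (1). ∎

Apply the lemma with $E=F(1)$ and $m=2+e$. We need a smooth non-planar curve of degree $5+e$ and arithmetic genus $p_a=c_3/2-4+e$.

- If $p_a\le0$, take a disjoint union of $1-p_a$ smooth rational curves.
- If $p_a>0$, take an elliptic quartic, an elliptic quintic, or a quintic of genus two.

This covers every even $c_3$ from $2$ to $12$, except $(e,c_3)=(-1,2)$. In that case take $E=F(2)$, $m=3$, and two disjoint twisted cubics.

In all these cases $\omega_Y(4-m)$ has a section with finitely many zeros, and (1) gives $H^0(F)=0$. So **every $R$ in the theorem has a smooth point of local dimension $d$.** This proves part 1.

We record two examples for later use.

- **(E1)** The quintic of genus two gives $F\in R(0,4,12)$ with $H^1(F(-1))=H^1(I_Y)=0$.
- **(E2)** The disjoint union of a smooth plane cubic and a line gives, by Lemma 3, a smooth point $F\in R(-1,4,10)$. This curve lies on two quadrics, so $h^0(F(2))\ge6>\chi(F(2))$. Thus $F\in J$.

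## 4. The sets $U$ and $J$

**Proposition 4.** *If $U$ is non-empty, it is smooth, irreducible and unirational, of dimension $d$.*

*Proof.* For $F\in U$, the complex (2) is a resolution

$$
0\to A\to B\to F(2)\to0
$$

by sums of the $\Omega_p$. There are no higher Ext groups between these bundles, so $\operatorname{Ext}^2(F,F)=0$.

The multiplicity of $\Omega_p$ in $B$ minus its multiplicity in $A$ is $(-1)^p\chi(F(2-p))$, which does not depend on $F$. The multiplicities themselves are bounded on $U$. After adding identity maps $\Omega_p\to\Omega_p$, we may therefore use the same $A$ and $B$ for all $F\in U$. So $U$ is the image of an open subset of the affine space $\operatorname{Hom}(A,B)$. ∎

For $F\notin D$, put $s=h^2(F)\in\{0,1\}$. By the table, $s=1$ is possible only if $e=-1$ and $c_3\ge10$.

**Lemma 5.** *If $F\notin D$, then $h^1(F(1))\le6-c_3/2$. If equality holds and $e=-1$, then $h^0(F(1))=1$ and $h^0(F(2))\le5+s$.*

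*Proof.* By Riemann–Roch, the inequality says that $h^0(F(1))\le2+e$. We may assume that $F(1)$ has a non-zero section. By stability it gives

$$
0\to\mathcal O(-1)\to F\to I_Y(1+e)\to0,\qquad \deg Y=5+e.
$$

Since $H^1(\mathcal O_Y(\deg Y-3))=H^2(F(1))=0$, the curve $Y$ is not planar. Since $h^2(I_Y(\deg Y-4))=s$, Lemma 1 gives $h^0(I_Y(2))\le1+s$.

If $e=0$, then $s=0$ and $h^0(F(1))\le2$. If $e=-1$, then $h^0(F(1))=1$ and $h^0(F(2))=4+h^0(I_Y(2))\le5+s$. ∎

**Proposition 6.** *If $J$ is non-empty, then $e=-1$ and $c_3\in\{8,10\}$. Moreover $J$ is then irreducible and contained in $\overline U$.*

*Proof.* Let $F\in J$, and put $n=h^1(F(1))$, $N=h^0(F(2))$ and $r=h^1(F(2))>0$. The complex (2) is a monad

$$
\Omega_3^{h^2(F(-1))}\oplus\Omega_2^{h^1(F)}\oplus\Omega_1^{h^0(F(1))}
\xrightarrow{\alpha}\Omega_1^{n}\oplus\Omega_2^{s}\oplus\mathcal O^N
\xrightarrow{\beta}\mathcal O^r .
$$

By minimality, $\beta$ vanishes on $\mathcal O^N$.

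*Step 1: $n=2-s$ and $c_3=8+2s$.* Every map $\Omega_1\to\mathcal O$ has a zero. So if $s=0$, then $n\ge2$, and Lemma 5 gives $n=2$ and $c_3=8$.

Let $s=1$, and suppose that $\beta$ vanishes on $\Omega_1^n$. Then a component $\omega:\Omega_2\to\mathcal O$ of $\beta$ is surjective, so $u\wedge\omega\ne0$ for all non-zero $u\in V$. Minimality and $\beta\alpha=0$ now force the component of $\alpha$ with target $\Omega_2$ to vanish. Hence $\ker(\beta|_{\Omega_2})$, which has $c_1=-2$, is a direct summand of $F(2)$. This is impossible, since $F(2)$ is stable with $c_1=3$. So $\beta$ is non-zero on $\Omega_1^n$, and Lemma 5 gives $n=1$ and $c_3=10$.

*Step 2: $e=-1$.* Otherwise $(e,c_3)=(0,8)$, so $h^1(F)=2$ and $H^2(F(-1))=0$. The universal extension

$$
0\to F\to G\to\mathcal O^2\to0
$$

has $H^1(G)=H^2(G(-1))=H^3(G(-2))=0$. By Castelnuovo–Mumford regularity, $H^1(G(2))=0$ and there are surjections $\mathcal O(-1)^a\to G\to\mathcal O^2$.

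The Buchsbaum–Rim complex [E, §A2.6] resolves the kernel $K$ of the composite by sums of $\mathcal O(-3),\mathcal O(-4),\mathcal O(-5),\dots$, in this order. So $H^1(K(2))=0$, and $H^0(G(2))\to H^0(\mathcal O(2))^2$ is onto. Thus $H^1(F(2))=0$, a contradiction.

*Step 3: the count.* Equality holds in Lemma 5, so $N\le5+s$. As $N-r=\chi(F(2))=4+s$, we get $r=1$ and $N=5+s$. By §2.2, the monad is

$$
\Omega_3^{2+s}\oplus\Omega_2\oplus\Omega_1
\xrightarrow{\alpha}\Omega_1\oplus\Omega_{1+s}\oplus\mathcal O^{5+s}
\xrightarrow{(v,\omega,0)}\mathcal O ,
$$

with $v\in V$ and $\omega\in\Lambda^{1+s}V$. Step 1 shows that $v\ne0$, and surjectivity at $[v]$ gives $v\wedge\omega\ne0$.

Apply Lemma 2 to these three bundles, with

$$
\Sigma=\{(v,\omega,\gamma):v\wedge\omega\ne0\},\qquad Z=\{\gamma=0\}.
$$

Outside $Z$ the map $\beta$ splits, so $\varepsilon=0$. On $Z$, a summand $\Omega_p$ of the first term contributes to $\varepsilon$ the dimension of the degree $p$ part of $\Lambda V/(v,\omega)$. For $p=1,2,3$ these dimensions are $2+s$, $1+s$ and $0$. Therefore

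$$
\varepsilon=3+2s<5+s=\operatorname{codim}Z ,
$$

and $X$ is irreducible.

Consider the open subset of $X$ that maps to $R\setminus D$. There $H^1(F(2))=\operatorname{coker}\gamma$. So the dense part $\gamma\ne0$ maps to $U$, and the part $\gamma=0$ maps onto $J$. Hence $J\subset\overline U$. Since $\varepsilon$ is constant on $Z$, the part $\gamma=0$ is open in a vector bundle over the irreducible variety $Z$. So $J$ is irreducible. ∎

## 5. The set $D$

We use Horrocks's device of killing $H^1$ by an extension.

**Proposition 7.** *The set $D$ is empty for $(e,c_3)=(0,10),(-1,10),(-1,12)$. It has dimension at most $28$ for $(0,8)$. For $(0,12)$ and $(-1,8)$ it is irreducible, of dimension $29$ and $26$ respectively. In these last two cases it consists of the sheaves in $R$ that are the cohomology of a monad*

$$
\mathcal O(-4)\xrightarrow{\alpha}\mathcal O^2\oplus\mathcal O(e)\oplus\mathcal O(-3)\xrightarrow{\beta}\mathcal O(1). \tag{3}
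$$

*Proof. Step 1: the monads.* Let $F\in D$. By the table, $e=0$ or $c_3=8$. A non-zero class $\xi\in H^1(F(-1))$ gives a non-split extension

$$
0\to F\to G\to\mathcal O(1)\to0, \tag{4}
$$

with $G$ reflexive and $h^0(G)\ge4-h^1(F)\ge2$.

Every subsheaf $G'\subset G$ of rank one or two has $c_1(G')\le0$. Indeed, by the stability of $F$, a counterexample would have $G'\cap F=0$ and double dual $\mathcal O(1)$, and it would split (4).

It follows that two independent sections of $G$ generate a subsheaf $\mathcal O^2$, and that this subsheaf is saturated. We obtain

$$
0\to\mathcal O^2\to G\to I_Y(1+e)\to0 .
$$

Here $\mathcal Ext^i(I_Y,\mathcal O)=0$ for $i\ge2$, because the same holds for $G$. So $Y$ is a curve. Comparing Hilbert polynomials gives

$$
\deg Y=4+e,\qquad p_a(Y)=c_3/2-3 .
$$

Since $H^2(F(1))=0$, we have $H^2(I_Y(2+e))=0$, and so $h^0(I_Y(2+e))\ge\chi(I_Y(2+e))$.

- If $e=-1$, this Euler characteristic is $1$, so $Y$ is a plane cubic.
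- If $e=0$, it is $1+p_a(Y)\ge2$. By Lemma 1, either $Y$ is a plane quartic and $c_3=12$, or $p_a(Y)=1$ and $c_3=8$.

In particular $c_3\ne10$. In each remaining case we know a resolution of $I_Y$. Adding $\mathcal O^2$ gives a resolution $0\to A\to B\to G\to0$, and by (4) the sheaf $F$ is the cohomology of $A\to B\to\mathcal O(1)$.

For planar $Y$ this monad is (3), and the last entry of $\alpha$ is the equation of the plane. Conversely, the cohomology of any monad (3) has $H^1(F(-1))\neq0$. For $(0,8)$ the monad is

$$
\mathcal O(-3)\oplus\mathcal O(-2)\to\mathcal O^2\oplus\mathcal O(-1)^2\oplus\mathcal O(-2)\to\mathcal O(1). \tag{5}
$$

The linear entries of $\beta$ are always independent, since $H^0(F)=0$. Below, $\Sigma$ is the set of surjections $\beta$ with this property.

*Step 2: cancelling $\mathcal O(-2)$ in (5).* Here $\varepsilon=\dim (S/(\beta))_3+\dim (S/(\beta))_4$. The ring $S/(\beta)$ is a quotient of a polynomial ring in two variables by two quadrics and a cubic with no common zero.

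If the two binary quadrics are independent, the ideal contains all cubics, so $\varepsilon=0$. They are dependent in codimension two. In that case the Hilbert function is $1,2,2,1$, so $\varepsilon=1$.

By Lemma 2, the complexes (5) form an irreducible family. In its general member the entry $\mathcal O(-2)\to\mathcal O(-2)$ is non-zero and can be cancelled. So, to bound $\dim D$, we may replace (5) by

$$
\mathcal O(-3)\to\mathcal O^2\oplus\mathcal O(-1)^2\to\mathcal O(1). \tag{6}
$$

*Step 3: dimensions.* In (3) and (6), the four entries of $\beta$ form a regular sequence. The ring $S/(\beta)$ therefore vanishes in degree $5$ for (3), and in degree $4$ for (6). So Lemma 2 applies with $Z=\emptyset$.

A map between the cohomology sheaves of two such monads extends uniquely to the cokernels $G$ of the maps $\alpha$, because $H^0(G(-1))=H^1(G(-1))=0$. It then lifts uniquely to the monads, because $\operatorname{Hom}(B,A)=\operatorname{Ext}^1(B,A)=0$. Stable sheaves are simple, so the fibres of the map to $R$ are free orbits of

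$$
\Gamma=(\operatorname{Aut}A\times\operatorname{Aut}B\times\operatorname{Aut}\mathcal O(1))/\Bbbk^* .
$$

| $(e,c_3)$ | degrees of $\beta$ | $\dim X$ | $\dim\Gamma$ | difference |
|---|---|---|---|---|
| $(0,8)$ | $1,1,2,2$ | $60+28-35$ | $25$ | $28$ |
| $(0,12)$ | $1,1,1,4$ | $109+47-56$ | $71$ | $29$ |
| $(-1,8)$ | $1,1,2,4$ | $94+53-56$ | $65$ | $26$ |

It remains to see that $D\ne\emptyset$ in the last two cases. In coordinates $x,y,z,w$, take

$$
\beta=(w,\ x,\ y^{1-e},\ z^4),\qquad \alpha=(-z^4,\ y^4,\ -xy^{3+e},\ w). \tag{7}
$$

The cohomology is reflexive because $\alpha$ vanishes at only one point. It is stable because it has no sections. ∎

**Proposition 8.** *For $(e,c_3)=(0,12)$ or $(-1,8)$, every $F\in D$ has $\operatorname{ext}^2(F,F)=1$. For $(0,12)$, the variety $D_{\rm red}$ is smooth and rational.*

*Proof.* Let $h\ne0$ be the linear entry of $\alpha$ in (3). The monad gives isomorphisms

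$$
H^1(F(j))=(S/(\beta))_{j+1},\qquad H^2(F(j))^*=(S/(\alpha))_{-j}, \tag{8}
$$

compatible with multiplication by forms. In particular $H^1(F(4))=H^2(F(4))=0$. So the resolution $0\to\mathcal O(-4)\to B\to G\to0$ gives

$$
\operatorname{Ext}^2(G,F)=\operatorname{Ext}^2(B,F)=H^2(F)^{3+e}.
$$

Applying $\operatorname{Hom}(-,F)$ to (4) now yields an exact sequence

$$
\operatorname{Ext}^1(F,F)\xrightarrow{\partial}H^2(F(-1))\xrightarrow{\mu}H^2(F)^{3+e}\to\operatorname{Ext}^2(F,F)\to0 .
$$

By (8), the transpose $\mu^*:\Bbbk^{3+e}\to S_1/\langle h\rangle$ sends the basis vectors to the $3+e$ independent linear entries of $\beta$.

Since $\beta\alpha=0$ and $\beta$ is a regular sequence, $h$ lies in the ideal of the first three entries of $\beta$. Thus $h$ is a combination of the linear entries, and $\mu$ has rank $2+e$. Hence $\operatorname{ext}^2(F,F)=1$. Also $\partial\ne0$, because $h^2(F(-1))=3$.

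*Smoothness.* Let $e=0$, so that $\operatorname{ext}^1(F,F)=30$. All the numbers $h^i(F(-1))$ are constant on $D_{\rm red}$. By Grauert's theorem, applied to an étale-local universal family, $\xi$ extends over every first-order deformation $\eta$ tangent to $D_{\rm red}$. The obstruction to extending $\xi$ is $\pm\partial\eta$. So the tangent space of $D_{\rm red}$ lies in $\ker\partial$, which has dimension at most $29=\dim D$.

*Rationality.* The sheaf $F$ determines a flag $p\in H$, where $p$ is the common zero of the linear entries of $\beta$ and $H=\{h=0\}$. For the flag $p=\{w=x=y=0\}$, $H=\{w=0\}$, we can use $\Gamma$ to arrange that

$$
\beta=(w,x,y,z^4),\qquad\alpha=(f_1,f_2,f_3,w),\qquad wf_1+xf_2+yf_3=-wz^4 .
$$

These triples $f$ of quartics form an affine space. An element of $\Gamma$ preserving this normal form adds to $f$ a triple $wu$, where $u$ is an arbitrary cubic syzygy of $(w,x,y)$. So an affine subspace $\mathbb A$ complementary to these translations contains exactly one representative of each orbit.

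A unipotent subgroup of $\mathrm{PGL}_4$, isomorphic as a variety to $\mathbb A^5$, acts simply transitively on an open neighbourhood of this flag in the flag variety. We obtain a dominant injective morphism from an open subset of $\mathbb A^5\times\mathbb A$ to $D_{\rm red}$. In characteristic zero it is birational. ∎

## 6. Proof of the theorem

Part 1 and the non-emptiness of every $R$ were proved in §3.

**Part 2.** Here $J=D=\emptyset$ by Propositions 6 and 7. So $R=U$, and Proposition 4 applies.

**Part 3.** Here $\dim D<d$, so $D$ contains no component of $R$. Since $J\subset\overline U$, the set $U$ is dense. Thus $R$ is irreducible, generically smooth and unirational, of dimension $d$. By §2.1 it is a local complete intersection and is reduced.

For $(-1,8)$, Propositions 7 and 8 show that $R$ is singular along the $26$-dimensional variety $D$.

For $(-1,10)$, the singular locus lies in the proper closed subset $J=R\setminus U$. This subset is irreducible, and it contains a smooth point of $R$ by (E2). So the singular locus has codimension at least two.

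**Part 4.** Here $J=\emptyset$, and $U\ne\emptyset$ by (E1). Lemma 5 and (8) show that $U=R_0$ and $D=R_1$. Both are irreducible of dimension $29$, so $\overline U$ and $D$ are the two components.

By Proposition 4, $U$ is smooth and unirational. By Proposition 8, $D_{\rm red}$ is smooth and rational, while the tangent space of $R$ has dimension $30$ at every point of $D$. So this component is generically non-reduced. The smoothness of $\overline U$ is Proposition 9 below. ∎

## 7. Complement: the closure of $R_0$

**Proposition 9.** *In $R(0,4,12)$, the variety $\overline U$ is smooth and meets $D$.*

*Proof.* Let $P$ be the scheme of pairs $(F,\Pi)$, where $\Pi\subset H^0(F(1))$ is two-dimensional. The map $P\to R$ is proper, and it is an isomorphism over $U$. Let $P_0$ be the closure of $U$ in $P$.

We show that $P_0$ is smooth, and that its scheme-theoretic fibre over each $F\in D$ is empty or a reduced point. Then $P_0\to R$ is a closed immersion with image $\overline U$. Finally we exhibit a non-empty fibre over $D$.

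*Step 1: projection to a plane.* Let $F\in D$ have flag $p\in H$. Let $E$ be the kernel of the linear part $\mathcal O^3\to\mathcal O(1)$ of $\beta$. The monad (3) and the Koszul complex give

$$
0\to E\to F\to I_{p/H}(-3)\to0,\qquad 0\to\mathcal O(-2)\to\mathcal O(-1)^3\to E\to0 .
$$

So the pencils $\Pi$ correspond to the planes $H'\ni p$, and $T=F(2)/(\Pi\otimes\mathcal O(1))$ is an extension of $I_{p/H}(-1)$ by $\mathcal O_{H'}(1)$.

Choose coordinates with $H=\{w=\lambda\}$ and $H'=\{w=\lambda'\}$, where $\lambda,\lambda'$ are linear forms in $x,y,z$. Project from $(0:0:0:1)$. Giving $T$ is the same as giving its direct image $W$ on $\mathbb P^2$ together with the map $\theta:W\to W(1)$ of multiplication by $w$. The same holds for deformations of $T$.

Since $T$ has local projective dimension one, $W$ is a vector bundle. It fits into

$$
0\to\mathcal O(1)\xrightarrow{\sigma}W\to I_p(-1)\to0, \tag{9}
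$$

where $p$ also denotes the image point. As $\operatorname{ext}^1(I_p(-1),\mathcal O(1))=1$, the bundle $W$ depends only on $p$. The map $\theta$ acts by $\lambda'$ on the subsheaf and by $\lambda$ on the quotient.

*Step 2: a local model for $P$.* By (9), $\operatorname{Ext}^2(W,W)=\operatorname{Hom}(W,W(-3))^*=0$. So $W$ has a versal deformation $(W_b)$ over a smooth germ $(\Delta,0)$. The scheme

$$
\Theta=\{(b,\theta_b):\theta_b\in\operatorname{Hom}(W_b,W_b(1))\}
$$

is then the base of a versal deformation of $T$.

By duality, $\operatorname{Ext}^i(T,\mathcal O(1))=H^{i-1}(W(2))$, which vanishes for $i\ne1$. So the extensions of nearby sheaves by $\mathcal O(1)^2$ form a vector bundle over $\Theta$, and this bundle is versal for $(F,\Pi)$. It maps smoothly to both $\Theta$ and $P$ near the points in question. We may therefore study $P_0$ on $\Theta$.

Since $H^1(F(1))=H^1(W(-1))$, and likewise for nearby pairs, $U$ corresponds to the part of $\Theta$ over

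$$
\Delta^\circ=\{b:H^1(W_b(-1))=0\}.
$$

For $b\in\Delta^\circ$, the bundle $W_b(-1)$ has no cohomology, since its Euler characteristic is zero. By duality neither does $W_b(-2)$. So $W_b$ is trivial, by Beilinson's theorem on $\mathbb P^2$.

The set $\Delta^\circ$ is non-empty. Indeed, if $p=\{x=y=0\}$, the monad of null-correlation type

$$
\mathcal O(-1)\xrightarrow{(t,\,x,\,y,\,z^2)}\mathcal O(-1)\oplus\mathcal O^2\oplus\mathcal O(1)\xrightarrow{(z^2,\,y,\,-x,\,-t)}\mathcal O(1)
$$

has cohomology $W$ for $t=0$ and $\mathcal O^2$ for $t\ne0$.

*Step 3: the closure is a vector bundle.* We claim that $\ell\sigma\in H^0(W)$ extends over $\Delta$ for every linear form $\ell$ with $\ell(p)=0$.

By (9), the cohomology of the families $W_b(-1)$ and $W_b$ is computed by complexes

$$
\mathcal O_\Delta\xrightarrow{\tau}\mathcal O_\Delta,\qquad \mathcal O_\Delta^3\xrightarrow{\phi}\mathcal O_\Delta,
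$$

whose differentials vanish at $0$. Multiplication by linear forms gives a map from three copies of the first complex to the second. Its components satisfy $\phi m_0=\tau m_1$. Again by (9), $m_0$ is invertible and $m_1(0)$ is evaluation at $p$. So $m_0(\ker m_1)$ is a rank-two subbundle killed by $\phi$. This proves the claim.

For every quadratic form $q$, the section $q\sigma$ also extends, because $H^1(W(1))=0$. Identify $\mathcal End\,W_b$ with $W_b\otimes W_b$ and take products. We find that all the maps

$$
\ell\cdot\mathrm{id}+c\,\sigma\otimes\sigma\qquad(\ell\text{ any linear form},\ c\text{ a cubic with }c(p)=0) \tag{10}
$$

extend over $\Delta$. They form a space of dimension $3+9=12$.

Extensions of a basis span a closed subscheme $\Theta_0\subset\Theta$ that is a vector bundle of rank $12$ over $\Delta$. Over $\Delta^\circ$ it equals $\Theta$, since $\hom(\mathcal O^2,\mathcal O(1)^2)=12$ on $\mathbb P^2$. So $\Theta_0$ is the closure of $\Theta|_{\Delta^\circ}$, and $P_0$ is smooth.

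The fibre of $\Theta_0$ at $0$ is the linear space (10), on which $\lambda'=\lambda$. The fibre of $P$ over $F$ is the projective plane of all $H'\ni p$, along which $W$ is constant. There the equation $\lambda'=\lambda$ defines the reduced point $H'=H$. So the fibre of $P_0$ over $F$ is this point or is empty.

*Step 4: a point of $\overline U\cap D$.* Take the sheaf (7) with $e=0$. Let $\Pi$ be spanned by the syzygies $(-x,w,0,0)$ and $(-y,0,w,0)$ of $\beta$. Then $\sigma=(0,y,-x,0)$ and $\lambda=\lambda'=0$, so $\theta=c\,\sigma\otimes\sigma$ for some cubic $c$.

The syzygy $u=(0,0,z^4,-y)$ maps to $-y$ in the quotient in (9), and

$$
wu+y\alpha=z^4(-y,0,w,0)+y^4\sigma .
$$

Thus $\theta(u)=y^4\sigma$, so $c$ is a scalar multiple of $y^3$ and vanishes at $p$. Hence $\theta$ has the form (10), and $F\in\overline U$. ∎

In particular $R(0,4,12)$ is connected. This parallels the theorem of Hartshorne, Lella and Schlesinger [HLS] that smooth space curves specialize to extremal curves.

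## References

[B] A. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978), 214–216.

[C] M.-C. Chang, *Stable rank 2 reflexive sheaves on $\mathbb P^3$ with large $c_3$*, J. Reine Angew. Math. 343 (1983), 99–107.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[EFS] D. Eisenbud, G. Fløystad and F.-O. Schreyer, *Sheaf cohomology and free resolutions over exterior algebras*, Trans. Amer. Math. Soc. 355 (2003), 4397–4426.

[GM] P. Gurrola and R. M. Miró-Roig, *On the existence of generically smooth components for moduli spaces of rank 2 stable reflexive sheaves on $\mathbb P^3$*, J. Pure Appl. Algebra 102 (1995).

[H] R. Hartshorne, *Stable reflexive sheaves*, Math. Ann. 254 (1980), 121–176.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

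[HLS] R. Hartshorne, P. Lella and E. Schlesinger, *Smooth curves specialize to extremal curves*, arXiv:1207.4588.

[JM] M. Jardim and A. Muniz, *Rank-two reflexive sheaves on the projective space with second Chern class equal to four*, Bull. Braz. Math. Soc. 56 (2025), no. 2; arXiv:2312.05509.

[K] J. O. Kleppe, *Moduli spaces of reflexive sheaves of rank 2*, Canad. J. Math. 62 (2010), 1131–1154.

[M] R. M. Miró-Roig, *Some moduli spaces for rank 2 stable reflexive sheaves on $\mathbb P^3$*, Trans. Amer. Math. Soc. 299 (1987), 699–717.
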